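\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ext}{Ext}

\title{Matrix-valued integrals of discretizations by polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The discretization by polarization of a Hamiltonian equation of order $m$ with a potential of degree $m+2$ is known to have one integral of motion. We extend this result to equations over an arbitrary associative algebra. If the factors in the polarization are ordered by time, there is a conserved quantity with values in the algebra itself. For $r\times r$ matrices this gives a volume preserving birational map with $r^2$ independent integrals, which deform the energy and the momentum map of the conjugation symmetry. For cubic Hamiltonians in two matrices and for quartic potentials in one matrix we prove complete integrability for every $r$: modulo conjugation, the map is a translation on Jacobians of curves of genus $(r^2-r+2)/2$.
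\end{abstract}

\section{Introduction}

Discretization by polarization \cite{CMOQ2,HQ} replaces a differential equation $x^{(m)}=f(x)$ in $\bbR^d$, where $f$ is a polynomial of degree at most $m+1$, by
\begin{equation}\label{eq scheme}
\delta^m x_n=\pol_{m+1}f(x_n,\ldots,x_{n+m}),\qquad \delta x_n=(x_{n+1}-x_n)/\epsilon .
\end{equation}
The right-hand side is the symmetric function which is affine in each argument and equals $f$ on the diagonal. Equation \eqref{eq scheme} defines a birational map. For $m=1$ it is Kahan's method \cite{K}.

We are interested in the Hamiltonian equations
\begin{equation}\label{eq ode}
x^{(m)}=(-1)^{m+1}K\nabla W(x),\qquad K^{\rm T}=(-1)^mK,\quad \det K\neq 0,\quad \deg W\le m+2 .
\end{equation}
An integral of \eqref{eq scheme} was found in \cite{CMOQ1} for $m=1$ and in \cite{HQ,MMQ} for $m=2$. An invariant volume form for all $m$ was found in \cite{MMQ}. Suris \cite{S} showed that these integrals become simple polynomials when written in terms of $m+1$ iterates, and Gie{\ss}ing and Suris \cite{GS} extended his argument to all $m$. Each of these general theorems gives a single integral, whatever symmetries the system has. More integrals are known in special cases, see e.g.\ \cite{PS,MMQ}, but it is pointed out in \cite{MMQ} that an analogue of Noether's theorem is missing.
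\smallskip

In this paper the components $x^1,\ldots,x^d$ of $x$ belong to an associative algebra $\cA$ with unit, over $\bbR$ or $\bbC$. The {\em ordered polarization} of a monomial of degree $k\le m+1$ is
\begin{equation}\label{eq pol}
\pol_{m+1}\big(x^{i_1}\cdots x^{i_k}\big)(x_0,\ldots,x_m)=\binom{m+1}{k}^{-1}\sum_{0\le a_1<\ldots<a_k\le m}x_{a_1}^{i_1}\cdots x_{a_k}^{i_k},
\end{equation}
and we extend it to polynomials by linearity. Thus, earlier iterates always stand to the left of later ones. For $\cA=\bbR$ and symmetric coefficient tensors this is the usual polarization. We prove three results.

Theorem \ref{th algebra} in Section \ref{sect algebra} gives an $\cA$-valued conserved quantity for all $m$ and $d$. The theorems of \cite{S,GS} are contained in its case $\cA=\bbR$. Theorem \ref{th matrix} in Section \ref{sect matrix} shows that for $r\times r$ matrices one obtains an invariant volume form and $r^2$ independent integrals. One of them deforms the energy, and the other $r^2-1$ deform the Noether integrals of the conjugation symmetry. For comparison, \cite{GS} applied to the entries of the same matrix differential equation gives a scheme with one known integral. Theorem \ref{th integrable} in Section \ref{sect integrable} concerns the matrix versions of the two examples of \cite{S}. It supplies further integrals and proves that these maps are completely integrable for every $r$.
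\smallskip

Several ingredients come from earlier work. The cancellation in the proof of Theorem \ref{th algebra} is that of \cite{S,GS}; the new point is that it can be arranged without commuting any factors. The cyclic tensors of Section \ref{sect matrix}, and their relation to automorphisms of elliptic curves, are familiar from the theory of regular algebras \cite{AS,ATV}. Matrix and noncommutative versions of plane Cremona maps appear in \cite{Gi,U,Ko}, and a matrix $q$-Painlev\'e system in \cite{Kaw}. The proof of Theorem \ref{th integrable} uses the spectral cover construction of \cite{FMW} and the description of vector bundles by matrices \cite{Ba,Bei}. The idea that twisting sheaves on a Poisson surface by a line bundle is a discrete integrable system can be found in \cite{R,OR}.

\section{Hamiltonian systems over an associative algebra}
\label{sect algebra}

Let $W=W_1+\ldots+W_{m+2}$, where
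\[
W_k(x)=\sum w_{i_1\ldots i_k}\,x^{i_1}\cdots x^{i_k}
\]
and the scalar coefficients are invariant under cyclic permutations of the indices. Define $\nabla W$ by
\begin{equation}\label{eq grad}
\nabla_iW_k=k\sum w_{i_1\ldots i_{k-1}i}\,x^{i_1}\cdots x^{i_{k-1}}=k\sum w_{i\,i_1\ldots i_{k-1}}\,x^{i_1}\cdots x^{i_{k-1}} .
\end{equation}
For matrices, this is the gradient of $\tr W$ with respect to the trace form. The trace of any noncommutative polynomial without constant term can be written as $\tr W$ with cyclic coefficients.

For $u,v\in\cA^d$ put $u\cdot v=\sum_{i=1}^d u^iv^i$, in this order. Setting $n=0$, we write the ordered discretization of \eqref{eq ode} as
\begin{equation}\label{eq E}
E(x_0,\ldots,x_m):=\sum_{j=0}^mA_jx_j+\pol_{m+1}\nabla W(x_0,\ldots,x_m)=0,
\end{equation}
where
\begin{equation}\label{eq standard}
A_j=(-1)^j\binom mj\epsilon^{-m}K^{-1}.
\end{equation}
In all three theorems, the $A_j$ may be arbitrary scalar $d\times d$ matrices with $A_{m-j}=A_j^{\rm T}$.

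\begin{theorem}\label{th algebra}
The element of $\cA$ given by
\begin{equation}\label{eq H}
H(x_0,\ldots,x_m)=\sum_{0\le a<b\le m}x_a\cdot A_{b-a-1}x_b+\sum_{k=1}^{m+1}(m+2-k)\pol_{m+1}W_k(x_0,\ldots,x_m)
\end{equation}
is a conserved quantity of \eqref{eq E}. More precisely, for arbitrary $x_0,\ldots,x_{m+1}\in\cA^d$,
\begin{equation}\label{eq identity}
H(x_1,\ldots,x_{m+1})-H(x_0,\ldots,x_m)=E(x_0,\ldots,x_m)\cdot x_{m+1}-x_0\cdot E(x_1,\ldots,x_{m+1}).
\end{equation}
\end{theorem}

\begin{proof}
We have $(A_jx_j)\cdot x_{m+1}=x_j\cdot A_{m-j}x_{m+1}$. So the first sum in \eqref{eq E} contributes
\[
\sum_{a=0}^m x_a\cdot A_{m-a}x_{m+1}-\sum_{b=1}^{m+1}x_0\cdot A_{b-1}x_b
\]
to the right-hand side of \eqref{eq identity}. The terms $a=0$ and $b=m+1$ cancel. What remains is the increment of the first sum in \eqref{eq H}.

For a subset $I=\{a_1<\ldots<a_k\}$ of $\{0,\ldots,m+1\}$, put $W_k[I]=\sum w_{i_1\ldots i_k}x_{a_1}^{i_1}\cdots x_{a_k}^{i_k}$. Let $c_k=k\binom{m+1}{k-1}^{-1}$. The two expressions in \eqref{eq grad} give, respectively,
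\begin{align*}
\pol_{m+1}\nabla W_k(x_0,\ldots,x_m)\cdot x_{m+1}&=c_k\sum_{I\ni m+1}W_k[I],\\
x_0\cdot\pol_{m+1}\nabla W_k(x_1,\ldots,x_{m+1})&=c_k\sum_{I\ni 0}W_k[I].
\end{align*}
Their difference equals $c_k\big(\sum_{I\not\ni0}W_k[I]-\sum_{I\not\ni m+1}W_k[I]\big)$. For $k=m+2$ this vanishes. For $k\le m+1$ it is the increment of $\pol_{m+1}W_k$, multiplied by $c_k\binom{m+1}{k}=m+2-k$.
\end{proof}

{\bf Discussion.}
\smallskip

1) The proof uses neither a trace nor inverses, so $\cA$ may be, for instance, an algebra of operators.

2) For matrices, \eqref{eq E} differs from the usual polarization of the equations for the matrix entries, and the additional integrals have a price. Reversal of time reverses the order of the factors. Therefore the scheme is in general only first order accurate, and it need not preserve Hermitian matrices.
\medskip

\textbf{Example.} For $\dot q=p$, $\dot p=-q^2$ with $q,p\in\cA$, we have $W=\frac12p^2+\frac13q^3$. The scheme and its conserved quantity are
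\[
q_1-q_0=\tfrac\epsilon2(p_0+p_1),\qquad p_1-p_0=-\epsilon q_0q_1,\qquad
H=\tfrac1\epsilon(p_0q_1-q_0p_1)+\tfrac12p_0p_1 .
\]

\section{Matrix systems of arbitrary order}
\label{sect matrix}

Put $x_j^0=1$ and $E_0=H$, and define scalar coefficients $t$, with indices from $0$ to $d$, by
\[
E_a(x_0,\ldots,x_m)=\sum t_{i_0\ldots i_ma}\,x_0^{i_0}\cdots x_m^{i_m},\qquad a=0,\ldots,d .
\]
Identity \eqref{eq identity} becomes
$\sum_{a=0}^dE_a(x_0,\ldots,x_m)x_{m+1}^a=\sum_{a=0}^dx_0^aE_a(x_1,\ldots,x_{m+1})$.
It holds in the free algebra, so $t$ is invariant under cyclic permutations. Consequently, with
\[
M_{ab}(x_0,\ldots,x_{m-1})=\sum t_{i_0\ldots i_{m-1}ba}\,x_0^{i_0}\cdots x_{m-1}^{i_{m-1}},
\]
we have
\begin{equation}\label{eq two forms}
E_a(x_0,\ldots,x_m)=\sum_{b=0}^dM_{ab}(x_0,\ldots,x_{m-1})\,x_m^b=\sum_{b=0}^dx_0^b\,M_{ba}(x_1,\ldots,x_m).
\end{equation}

From now on $\cA=\Mat_r=\Mat_r(\bbC)$. Let $D$ be the determinant of the $dr\times dr$ block matrix $\widehat M=(M_{ab})_{a,b=1}^d$. We call \eqref{eq E} {\em non-degenerate} if for $r=1$ it has a solution with $D(x_0,\ldots,x_{m-1})D(x_1,\ldots,x_m)\ne0$. For the coefficients \eqref{eq standard} this holds for all but finitely many $\epsilon$. Indeed, take $x_0=\ldots=x_{m-1}=0$. As $\epsilon\to0$, we have $\epsilon^m\widehat M\to(-1)^mK^{-1}$ and $x_m\to0$.

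\begin{theorem}\label{th matrix}
A non-degenerate equation \eqref{eq E} defines, for every $r$, a birational map
\[
\Phi_r:(x_0,\ldots,x_{m-1})\mapsto(x_1,\ldots,x_m)
\]
of $\Mat_r^{md}$, which commutes with simultaneous conjugation. It multiplies the volume form
\begin{equation}\label{eq volume}
\frac{dx_0\wedge\ldots\wedge dx_{m-1}}{D(x_0,\ldots,x_{m-1})^r}
\end{equation}
by $(-1)^{mdr}$, which equals $1$ for all systems \eqref{eq ode}. If the integral $H$ of $\Phi_1$ is not constant, then the $r^2$ entries of $H$ are functionally independent integrals of $\Phi_r$.
\end{theorem}

\begin{proof}
By \eqref{eq two forms}, equation \eqref{eq E} can be solved uniquely for $x_m$ where $D(x_0,\ldots,x_{m-1})\neq0$, and for $x_0$ where $D(x_1,\ldots,x_m)\ne0$. There is a solution in multiples of the unit matrix for which both conditions hold. Hence $\Phi_r$ is birational. It commutes with conjugation because the coefficients are scalars.

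The derivative $\partial E/\partial x_m$ is left multiplication by $\widehat M(x_0,\ldots,x_{m-1})$ on $dr\times r$ matrices. The derivative $\partial E/\partial x_0$ is right multiplication by $\widehat M(x_1,\ldots,x_m)$ on $r\times dr$ matrices. Therefore
\[
\det\frac{\partial x_m}{\partial x_0}=(-1)^{dr^2}\,\frac{D(x_1,\ldots,x_m)^r}{D(x_0,\ldots,x_{m-1})^r}.
\]
The Jacobian of $\Phi_r$ is $(-1)^{(m-1)dr^2}$ times this, which proves the claim about \eqref{eq volume}. In \eqref{eq ode}, $d$ is even whenever $m$ is odd.

Finally, regard $H$ as a rational map $\Mat_r^{md}\dashrightarrow\Mat_r$. On diagonal matrices, $\Phi_r$ splits into $r$ copies of $\Phi_1$, and $H$ is the diagonal matrix of their integrals. So the closure of the image of $H$ contains all diagonal matrices. It is invariant under conjugation, hence equals $\Mat_r$. A dominant rational map has a surjective differential at a general point.
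\end{proof}

{\bf Discussion.}
\smallskip

1) Eliminating $x_m$ by \eqref{eq two forms} represents the integral as a Schur complement:
\begin{equation}\label{eq Schur}
H=M_{00}-\sum_{a,b=1}^dM_{0a}(\widehat M^{-1})_{ab}M_{b0}.
\end{equation}

2) To find the continuous limit, take the coefficients \eqref{eq standard} and put $\langle u,v\rangle=(-1)^{m+1}u\cdot K^{-1}v$. The first sum in \eqref{eq H} equals
\[
\frac1\epsilon\sum_{j=0}^{m-1}(-1)^j\langle\delta^jx_0,\delta^{m-1-j}x_{j+1}\rangle,
\]
since both expressions have the increment $\langle x_0,\delta^mx_1\rangle-(-1)^m\langle\delta^mx_0,x_{m+1}\rangle$. Substituting $x_j=x(t+j\epsilon)$, we find
\[
\epsilon H\to\mu=\sum_{j=0}^{m-1}(-1)^j\langle x^{(j)},x^{(m-1-j)}\rangle .
\]
This is the Noether integral of \eqref{eq ode} for the conjugation symmetry. It is traceless, because $\tr\langle u,v\rangle=(-1)^m\tr\langle v,u\rangle$. The next term of the expansion gives
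\[
\tr H\to\tr\Big(\langle x,x^{(m)}\rangle+\frac{m+2}2\sum_{j=1}^{m-1}(-1)^j\langle x^{(j)},x^{(m-j)}\rangle+\sum_k(m+2-k)W_k\Big).
\]
On solutions, $\langle x,x^{(m)}\rangle=\sum_kkW_k$. So this limit is $m+2$ times the energy
\[
\tr\Big(W+\frac12\sum_{j=1}^{m-1}(-1)^j\langle x^{(j)},x^{(m-j)}\rangle\Big).
\]
Thus, the trace of $H$ is a modified energy and its traceless part is a modified momentum map.
\medskip

\textbf{Example.} Yang--Mills matrix mechanics, $\ddot x^i=-\sum_j[x^j,[x^j,x^i]]$, has the potential $\tr W=-\frac14\sum_{i,j}\tr[x^i,x^j]^2$. Its ordered discretization is
\[
x_2^i-2x_1^i+x_0^i=-\epsilon^2\sum_{j=1}^d\big(x_0^jx_1^jx_2^i-2x_0^jx_1^ix_2^j+x_0^ix_1^jx_2^j\big).
\]
For all $d$ and $r$, this map preserves the volume form \eqref{eq volume} and the matrix
\[
\epsilon^2H=\sum_{j=1}^d\big(x_0^jx_1^j-2x_0^jx_2^j+x_1^jx_2^j\big).
\]
The latter contains both the energy and the Gauss constraint matrix $\mu=\sum_j[\dot x^j,x^j]$.

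\section{Matrix systems with one degree of freedom}
\label{sect integrable}

Let $md=2$. This covers cubic Hamiltonians $W(q,p)$, with $(m,d)=(1,2)$, and quartic potentials $W(x)$, with $(m,d)=(2,1)$. A point $X=(x_0,\ldots,x_{m-1})$ of the phase space is a pair of matrices. For $r\ge2$, the quotient $\cQ_r$ of $\Mat_r^2$ by conjugation has dimension $r^2+1$.

We compactify the {\em scalar} phase space to $B=(\bbP^d)^m$, which is $\bbP^2$ or $\bbP^1\times\bbP^1$. Its homogeneous coordinates are $\xi_j=(\xi_j^0:\ldots:\xi_j^d)$, and its lines at infinity are $\ell_j=\{\xi_j^0=0\}$, for $0\le j<m$. By \eqref{eq Schur}, the level curves $C_h=\{H=h\}$ of $\Phi_1$ are given by
\[
f_h:=\det M(\xi_0,\ldots,\xi_{m-1})-h\,\xi_0^0\cdots\xi_{m-1}^0\,D(\xi_0,\ldots,\xi_{m-1})=0 .
\]
They form a pencil of cubic, respectively biquadratic, curves.

\begin{theorem}\label{th integrable}
Let $md=2$ and $r\ge2$. Suppose that \eqref{eq E} is non-degenerate and that $C_h$ is smooth for general $h$. Put $g=(r^2-r+2)/2$.
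\begin{itemize}
\item[(i)] The map induced by $\Phi_r$ on $\cQ_r$ has $r(r+1)/2$ functionally independent rational integrals. Their general common level set is birational to the Jacobian of a smooth curve $\Gamma$ of genus $g$, and the map acts on it as a translation.
\item[(ii)] This map preserves a pencil of rational Poisson structures of rank $2g$. The integrals are in involution for each of them, so the map is Liouville integrable.
\item[(iii)] On the $2r^2$-dimensional space $\Mat_r^2$, the map $\Phi_r$ has at least $r(3r-1)/2$ functionally independent rational integrals.
\end{itemize}
\end{theorem}

\begin{proof}
To a curve $\Gamma$ with a line bundle we attach a vector bundle on $B$, and to this bundle a pair of matrices. We then show that moving the bundle by $\Phi_1$ moves the pair by $\Phi_r$. Standard facts on elliptic surfaces can be found in \cite{BHPV,Mi}.
\smallskip

{\em Step 1. The elliptic surface and the spectral curves.}
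Let $\rho:S\to B$ be the blow-up of the base points of the pencil, including infinitely near ones. Then $H$ defines a relatively minimal elliptic fibration $\pi:S\to\bbP^1$ with fiber class $F=-K_S$. Every irreducible curve contracted by $\rho$ is smooth and rational. By adjunction it is either a section or a component of a fiber. The strict transforms of the lines $\ell_j$ are components of the fiber $h=\infty$. Every section has self-intersection $-1$. Fix a section $O$, for instance the last exceptional curve.

By relative minimality, $\Phi_1$ lifts to an automorphism $\sigma$ of $S$. It preserves $H$ and the form \eqref{eq volume} with $r=1$. Hence it preserves the quotient of this form by $dH$, which is the holomorphic differential on $C_h$. So $\sigma$ acts on smooth fibers by translations. Put $\Sigma=\sigma(O)$.

Consider the linear system $|r(F+O)|$. We have $\pi_*\cO_S(kO)=\cO\oplus\cO(-2)\oplus\ldots\oplus\cO(-k)$ for $k\geq 1$. Thus the system has dimension $r(r+1)/2$, and $|rF+(r-1)O|$ has smaller dimension, so $O$ is not a fixed component. Since $(F+O)\cdot O=0$, there are no base points on $O$. The subsystem $|rF|+rO$ has none elsewhere. Moreover, $(F+O)^2=1$. By Bertini's theorem, a general member $\Gamma$ is smooth, connected and transversal to the singular fibers. It is disjoint from $O$ and from all fiber components which do not meet $O$. Its genus is $g$, because $\Gamma^2+K_S\cdot\Gamma=r^2-r$.

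Let $\cJ$ be the variety of pairs $(\Gamma,N)$, where $\Gamma$ is such a curve and $N$ is a line bundle of degree $g-1$ on it. It is irreducible, and
\begin{equation}\label{eq dim}
\dim\cJ=r(r+1)/2+g=r^2+1 .
\end{equation}

{\em Step 2. From spectral data to vector bundles.}
The surface $Y=\Gamma\times_{\bbP^1}S$ is smooth, by transversality. The projection $\alpha:Y\to S$ is finite and flat of degree $r$. The projection $\beta:Y\to\Gamma$ is a relatively minimal elliptic fibration. It has the sections $\Delta=\{(p,p):p\in\Gamma\}$ and $O_Y=\alpha^*O$, which are disjoint and meet the same component of every fiber. Following \cite{FMW}, define a bundle of rank $r$ on $S$ by
\[
\cE=\cE(\Gamma,N)=\alpha_*\Lambda,\qquad \Lambda=\cO_Y(\Delta-O_Y)\otimes\beta^*N .
\]
On a general fiber, with $o=O\cap C_h$,
\begin{equation}\label{eq split}
\cE|_{C_h}=\bigoplus_{p\in\Gamma\cap C_h}\cO_{C_h}(p-o).
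\end{equation}
The summands have degree zero, and they are nontrivial and pairwise non-isomorphic. We need four properties of $\cE$.

(a) {\em All cohomology groups of $\cE$ vanish.}
The bundles $\Lambda$ and $K_Y\otimes\Lambda^{-1}$ are nontrivial of degree zero on a general fiber, so $H^0(\Lambda)=H^2(\Lambda)=0$. The class $K_Y$ is numerically a multiple of a fiber, and each section has self-intersection $-\chi(\cO_Y)$. Hence $\chi(\Lambda)=\chi(\cO_Y)+\frac12(\Delta-O_Y)^2=0$, and $H^1(\Lambda)=0$ as well.

(b) {\em For general $N$, we have $\cE=\rho^*\cV$, where $\cV$ is a bundle on $B$ which is trivial on the lines $\ell_j$.}
The preimage under $\alpha$ of a smooth rational fiber component consists of $r$ disjoint copies of it, and $\Lambda$ has degree zero on each. So $\cE$ is trivial on such a component. For a section $e$, we have $\alpha^{-1}(e)\cong\Gamma$, and the degree of $\Lambda$ on this curve is
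\[
g-1+\Gamma\cdot e-rO\cdot e=g-1+r .
\]
Thus $\cE|_e\otimes\cO(-1)$ is the direct image of $N$ twisted by a fixed line bundle of degree zero. For $N$ outside a translate of the theta divisor it has no cohomology, which means that $\cE|_e$ is trivial. So, for general $N$, the bundle $\cE$ is trivial on every irreducible curve contracted by $\rho$. A bundle which is trivial on a $(-1)$-curve descends to the blow-down \cite{Sch}. Applying this repeatedly proves (b).

(c) {\em The bundle $\cE$ determines $(\Gamma,N)$, and its endomorphisms are scalars.}
The curve is determined by \eqref{eq split}. A homomorphism $\cE(\Gamma,N)\to\cE(\Gamma,N')$ respects the decompositions \eqref{eq split}. Hence it is $\alpha_*\cO_Y$-linear on general fibers, and therefore everywhere. So these homomorphisms form the space $H^0(Y,\beta^*(N'\otimes N^{-1}))=H^0(\Gamma,N'\otimes N^{-1})$.

(d) {\em We have $\sigma_*\cE(\Gamma,N)=\cE(\Gamma,N\otimes\nu)$, with the line bundle of degree zero}
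\begin{equation}\label{eq nu}
\nu=\cO_S\big((1+O\cdot\Sigma)F-\Sigma\big)\big|_\Gamma .
\end{equation}
Let $\sigma$ act on $Y$ through the second factor. Then $\sigma_*\Lambda=\Lambda(Z)$, where $Z=\sigma\Delta-\sigma O_Y-\Delta+O_Y$. Since $\sigma$ is a translation, Abel's theorem shows that $Z$ is principal on the generic fiber. Thus $Z$ is linearly equivalent to a vertical divisor. It has degree zero on every fiber component, and there are no multiple fibers. By Zariski's lemma, $\cO_Y(Z)=\beta^*\nu$ for some $\nu$. Now restrict to $\sigma O_Y=\alpha^*\Sigma\cong\Gamma$. The four terms of $Z$ give the restrictions to $\Gamma$ of $0$, $F$, $-\Sigma$ and $(O\cdot\Sigma)F$, which is \eqref{eq nu}. The degree is zero because $\Gamma\cdot F=r$ and $\Gamma\cdot\Sigma=r(1+O\cdot\Sigma)$.
\smallskip

{\em Step 3. From vector bundles to matrices.}
Call a bundle $\cV$ of rank $r$ on $B$ {\em good} if it has no cohomology and is trivial on the lines $\ell_j$. The bundles in (b) are good. Define line bundles on $B$ by
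\begin{align*}
m=1:&\quad \cL_0=\cO(-2),\quad\cL_1=\cO(-1),\\
m=2:&\quad \cL_0=\cO(-2,-1),\quad\cL_1=\cO(-1,-1),\quad\cL_2=\cO(-1,0).
\end{align*}
Then $\cL_m=\cO(-\ell_0)$ and $\cL_{j+1}=\cL_j(\ell_j)$. For a good bundle there are exact sequences
\[
0\to\cV\otimes\cL_m\to\cV\to\cO_{\ell_0}^{\,r}\to0,\qquad
0\to\cV\otimes\cL_j\xrightarrow{\ \xi_j^0\ }\cV\otimes\cL_{j+1}\to\cO_{\ell_j}(-1)^r\to0 .
\]
They show that the only cohomology group of $\cV\otimes\cL_j$ is $U_j=H^1(\cV\otimes\cL_j)$, that $\dim U_j=r$, and that $\xi_j^0:U_j\to U_{j+1}$ is an isomorphism. Use these isomorphisms and a basis of $U_0$ to identify all $U_j$ with the space of row vectors. Multiplication by $\xi_j^i$ becomes right multiplication by a matrix $x_j^i$, with $x_j^0=1$. This defines a point $X(\cV)=(x_0,\ldots,x_{m-1})$ up to conjugation.

The bundles $\cO,\cL_m^{-1},\ldots,\cL_0^{-1}$ form a full strong exceptional collection on $B$ \cite{Bei,Or}. If $\mathcal T$ is their direct sum, then $R{\rm Hom}(\mathcal T,\cdot)$ is an equivalence between the bounded derived categories of coherent sheaves on $B$ and of finite-dimensional ${\rm End}\,\mathcal T$-modules \cite{Bo}. It sends a good bundle to the module $\bigoplus U_j$, placed in degree one. The algebra ${\rm End}\,\mathcal T$ is generated by the projectors onto the summands and by the coordinates, so this module is described by $X(\cV)$. Therefore homomorphisms between good bundles correspond bijectively to matrices intertwining their pairs, and isomorphisms correspond to conjugations.

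Let $\cJ^\circ\subset\cJ$ be the dense open set on which (b) holds. We obtain a map $\Psi:\cJ^\circ\to\cQ_r$. It is a morphism: a Poincar\'e bundle exists \'etale locally on $\cJ^\circ$, and then the spaces $U_j=H^1(S,\cE\otimes\rho^*\cL_j)$ form vector bundles, by cohomology and base change. By (c), distinct points of $\cJ^\circ$ give distinct conjugacy classes of pairs, each of dimension $r^2-1$. By \eqref{eq dim}, the union of these classes has dimension $2r^2$, so it is dense in $\Mat_r^2$. A general point of $\cQ_r$ represents a single conjugacy class. Hence $\Psi$ is dominant and generically injective, and therefore birational.
\smallskip

{\em Step 4. The dynamics.}
Let $\cV,\cV'$ be good bundles with $\rho^*\cV'=\sigma_*\rho^*\cV$. We claim that, in suitable bases,
\begin{equation}\label{eq claim}
X(\cV)=(x_0,\ldots,x_{m-1}),\qquad X(\cV')=(x_1,\ldots,x_m),\qquad E(x_0,\ldots,x_m)=0 .
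\end{equation}
Put $\rho'=\rho\circ\sigma$ and $\cE=\rho^*\cV=\rho'^*\cV'$. On $S$ we have morphisms $\xi_0,\ldots,\xi_m$ to $\bbP^d$, with $\rho=(\xi_0,\ldots,\xi_{m-1})$ and $\rho'=(\xi_1,\ldots,\xi_m)$. In this step $\ell_j$ denotes the divisor of $\xi_j^0$ on $S$. The scalar difference equation says that
\begin{equation}\label{eq sections}
\sum t_{i_0\ldots i_ma}\,\xi_0^{i_0}\cdots\xi_m^{i_m}=0\quad\text{on }S,\qquad a=1,\ldots,d .
\end{equation}

By \eqref{eq two forms}, $\xi_0$ is proportional to the vector of cofactors of the zeroth column of $M(\xi_1,\ldots,\xi_m)$. As forms on $B$, these cofactors have no common factor, since such a factor would divide every $f_h$. So their pull-backs by $\rho'$ equal $\kappa\,\xi_0^i$, where $\kappa$ is a section whose divisor
\[
R\sim d(\ell_1+\ldots+\ell_m)-\ell_0
\]
is effective and is contracted by $\rho'$. In particular, $\rho'_*\cO_S(R)=\cO_B$.

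Put $\cK_0=\rho^*\cL_0$ and $\cK_{j+1}=\cK_j(\ell_j)$ for $0\le j\le m$. Then
\[
\cK_j=\rho^*\cL_j\quad(0\le j\le m),\qquad \cK_j=(\rho'^*\cL_{j-1})(R)\quad(1\le j\le m+1).
\]
It suffices to check the second formula for $j=1$. There it reads $-\ell_0\sim-2\ell_1+R$ if $m=1$, and $-\ell_0-\ell_1\sim-2\ell_1-\ell_2+R$ if $m=2$.

Let $U_j=H^1(S,\cE\otimes\cK_j)$. For $j\le m$ these are the spaces attached to $\cV$ in Step 3. Let $U_j'$ be those attached to $\cV'$. Multiplication by $\kappa$ gives maps
\[
\iota_j:U'_{j-1}\to U_j,\qquad 1\le j\le m+1,
\]
which commute with multiplication by the coordinates. Since $\rho'_*(\cE\otimes\cK_j)=\cV'\otimes\cL_{j-1}$, the map $\iota_j$ is the edge map on $H^1$ in the Leray spectral sequence of $\rho'$. Hence it is injective. For $j\le m$ it is bijective, as both spaces have dimension $r$.

Identify $U_0,\ldots,U_m,U_0',\ldots,U_m'$ by means of the $\xi_j^0$ and of $\iota_1,\ldots,\iota_m$. This gives the first two formulas in \eqref{eq claim}. Multiplication by $\xi_0^{i_0}\cdots\xi_m^{i_m}$, as a map $U_0\to U_{m+1}$, becomes
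\[
u\mapsto\iota_{m+1}\big(u\,x_0^{i_0}\cdots x_m^{i_m}\big).
\]
Since $\iota_{m+1}$ is injective, \eqref{eq sections} gives $E_a(x_0,\ldots,x_m)=0$ for $a=1,\ldots,d$. This proves \eqref{eq claim}.

Together with (d), it shows that $\Psi$ conjugates the map induced by $\Phi_r$ to
\begin{equation}\label{eq translation}
(\Gamma,N)\mapsto(\Gamma,N\otimes\nu).
\end{equation}
This proves (i). The integrals are the affine coordinates of $\Gamma$ in the projective space $|r(F+O)|$.
\smallskip

{\em Step 5. Poisson structures and the number of integrals.}
We use the following theorem of Tyurin, Bottacin and Hurtubise--Markman, see \cite[Chapter 8]{DM} and \cite[Section 3]{R}. A nonzero section $\theta\in H^0(S,-K_S)$ defines a Poisson structure on the moduli space of simple sheaves on $S$. Its tensor at $\cF$ is the map $\Ext^1(\cF,\cF\otimes K_S)\to\Ext^1(\cF,\cF)$ induced by $\theta$, and it is invariant under twisting by line bundles on $S$.

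Regarding $N$ as a sheaf $\cF$ on $S$ makes $\cJ$ an open subset of this moduli space. Since $\dim H^0(S,-K_S)=2$, we get a pencil of Poisson structures. By \eqref{eq nu}, they are preserved by \eqref{eq translation}. The Poisson tensor maps the first of the following exact sequences to the second:
\begin{gather*}
0\to H^1(K_S|_\Gamma)\to\Ext^1(\cF,\cF\otimes K_S)\to H^0(K_\Gamma)\to0,\\
0\to H^1(\cO_\Gamma)\to\Ext^1(\cF,\cF)\to H^0(\cO_\Gamma(\Gamma))\to0 .
\end{gather*}
As $\theta$ has finitely many zeros on $\Gamma$, the map of the left terms is surjective and the map of the right terms is injective. Hence the rank is $2g$. The space $H^1(K_S|_\Gamma)=H^0(\cO_\Gamma(\Gamma))^*$ is spanned by the differentials of the integrals, while $H^1(\cO_\Gamma)$ is the tangent space of their level set. So the Hamiltonian vector fields of the integrals span this tangent space, which proves (ii).

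The integrals from (i) are constant on conjugacy classes of pairs. By Theorem \ref{th matrix}, the matrix $H$ has distinct eigenvalues at a general point, so its restriction to a general class has rank $r^2-r$. Together they give at least $r(r+1)/2+r^2-r=r(3r-1)/2$ independent integrals, which proves (iii).
\end{proof}

{\bf Discussion.}
\smallskip

1) For the coefficients \eqref{eq standard}, the hypotheses hold for all but finitely many $\epsilon$, provided the general energy curve of the scalar differential equation has genus one. For $m=1$, as $\epsilon\to0$, the cubic $\epsilon^2f_h$ tends to a nonzero multiple of $3W-h$, which is smooth. For $m=2$, the polynomial $\epsilon^2f_h(x,x+\epsilon v)$ tends to a nonzero multiple of $2K^{-1}v^2+4W(x)-h$. So its discriminant with respect to $v$ has four distinct roots $x\in\bbP^1$ for small $\epsilon$, which means that $C_h$ is smooth. In both cases, smoothness is a Zariski open condition on $(\epsilon,h)$.

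2) The spectral curve can be computed from $X$ by determinants. Let $h$ be general, and let $L(\xi)$ be a $(d+1)\times(d+1)$ matrix, linear in each of $\xi_0,\ldots,\xi_{m-1}$, with $\det L=f_h$. It defines an exact sequence
\[
0\to\cL_0^{\oplus(d+1)}\xrightarrow{\ L\ }\cL_m^{\oplus(d+1)}\to\cP\to0,
\]
where $\cP$ is a line bundle on $C_h$ without cohomology. Thus $\cP=\cO_{C_h}(o-p)$ for a unique point $p\neq o$. Let $L(X)$ be the block matrix obtained by substituting $x_j^i$ for $\xi_j^i$, in the order of time. Tensoring the sequence with $\cV$ identifies $H^0(\cV\otimes\cP)$ with the left kernel of $L(X)$. By \eqref{eq split},
\begin{equation}\label{eq spectral}
p\in\Gamma\quad\Longleftrightarrow\quad\det L(X)=0 .
\end{equation}
All but finitely many $p\in C_h$ arise in this way. For plane cubics, every nontrivial line bundle of degree zero has such a resolution \cite[Proposition 3.1]{Bea}. On a biquadratic curve, take a line bundle $\mathcal N$ of degree two other than $\cO(1,0)$ and $\cO(0,1)$. Choose bases $u_a$ of $H^0(\mathcal N)$ and $v_b$ of $H^0(\mathcal N^{-1}(1,1))$, and extend the products $u_av_b$ to bilinear forms $L_{ab}$. Then $\det L$ is a multiple of $f_h$. It is nonzero, since otherwise $L$ would factor into a column and a row, and $\mathcal N$ would be one of the excluded bundles. The cokernel is $\mathcal N^{-1}(0,1)$.
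\medskip

\textbf{Example.} Consider the matrix Duffing oscillator $\ddot x=-a_2x-a_4x^3$. After rescaling $x$, its ordered discretization is
\begin{equation}\label{eq Duffing}
x_0x_1x_2+x_0+x_2=c\,x_1,\qquad c=\frac{6-\epsilon^2a_2}{3+\epsilon^2a_2}.
\end{equation}
This is \eqref{eq E} with $W=x^4/4$ and $(A_0,A_1,A_2)=(1,-c,1)$. Write $(x,y,z)$ for $(x_0,x_1,x_2)$. The conserved matrix is $H=xy+yz-c\,xz$, and $D=\det(1+xy)$. The scalar level curves
\[
f_h=x^2y^2+c(x^2+y^2)-c^2xy-h(1+xy)=0
\]
are smooth for general $h$ if $c\neq0$, which we assume. Put
\[
L(x,y)=\begin{pmatrix}xy-a&sx+y\\-c(x/s+y)&xy-b\end{pmatrix},\qquad (1+a)(1+b)=(1+cs)(1+c/s).
\]
For $r=1$ we have $\det L=f_h$ with $h=-ab$. For every $r$, and all $(a,b,s)$ on this surface, the function
\begin{equation}\label{eq generating}
\det L(x,y)\,/\det(1+xy)
\end{equation}
is an integral of \eqref{eq Duffing}.

Here is a direct check, independent of Theorem \ref{th integrable}. Write $L(x,y)=xP+Q$ and $L(y,z)=P'z+Q'$, where $P,Q,P',Q'$ are $2\times2$ matrices over the commutative ring $\bbC[y]$. Both $P$ and $P'$ have determinant $y^2+c$. The adjugate of $G=QP^{-1}$ is
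\[
\bar G=\frac1{y^2+c}\begin{pmatrix}(cs-b)y&-y^2-as\\cy^2+bc/s&(c/s-a)y\end{pmatrix}.
\]
One finds that $P'^{-1}Q'=C\bar GC^{-1}$ with $C=\left(\begin{smallmatrix}0&s\\c&0\end{smallmatrix}\right)$, and that the relation between $a,b,s$ gives $yG\bar G-G-\bar G=cy$. Hence \eqref{eq Duffing} implies the Lax type relation
\[
(1+xy)(z+\bar G)=(x+G)(y\bar G-1).
\]
The $2\times2$ determinant of $y\bar G-1$ is $1+cy^2=(1+xy)(1+zy)$. Taking $2r\times2r$ determinants gives the invariance of \eqref{eq generating}, in agreement with \eqref{eq spectral}.

\section{Conclusion}

Ordering the polarization by time turns the scalar conserved quantity of \cite{S,GS} into an algebra-valued one. For matrix systems it combines the energy with the momentum map, and in the lowest dimensions the resulting maps are completely integrable. We do not know whether a similar Noether theorem holds for symmetries other than conjugation, or for a scheme which is symmetric under reversal of time.

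\end{document}
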